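\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\sub}{\sqsubseteq}

\title{The chromatic number of $K_r$-free graphs just below the chromatic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every sufficiently large $n$-vertex triangle-free graph with minimum degree at least $\frac n3-\frac1{1800}n^{2/3}$ is $4$-colorable, and that the exponent $\frac23$ is best possible. More generally, for every $t\ge5$, the largest minimum degree of an $n$-vertex triangle-free graph with chromatic number at least $t$ is $\frac n3-\Theta(n^{(t-3)/(t-2)})$. This answers a problem of Brandt and Thomass\'e up to a constant factor for every $t$.

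The main step is a stability theorem: near minimum degree $\frac n3$, chromatic number at least $5$ already forces the structure of Hajnal's construction. Li and Li recently obtained such a structure for chromatic number at least $10^{391}$. All results extend to $K_r$-free graphs.
\end{abstract}

\section{Introduction}

Erd\H os and Simonovits \cite{ES} asked how large the minimum degree of a triangle-free graph must be to bound its chromatic number. A construction of Hajnal, presented in \cite{ES}, shows that $(\frac13-\e)n$ is not enough, and Thomassen \cite{T} proved that $(\frac13+\e)n$ is. H\"aggkvist \cite{H} found $4$-chromatic examples with minimum degree $\frac{10}{29}n$. Brandt and Thomass\'e \cite{BT} then showed that four colors suffice whenever the minimum degree exceeds $\frac n3$. For $K_r$-free graphs the threshold is $\frac{2r-5}{2r-3}n$, by results of Goddard and Lyle \cite{GL} and Nikiforov \cite{N}.

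Brandt and Thomass\'e also asked what happens at and below the threshold. We use the formulation in \cite{LL}.

\begin{problem}[\cite{BT}]\label{prob}
Fix $t\ge5$, and let $\frac n3-s_t(n)$ be the largest minimum degree of an $n$-vertex triangle-free graph with chromatic number at least $t$. How does $s_t(n)$ grow?
\end{problem}

Bourneuf, Charbit, and Thomass\'e \cite{BCT} linked this question to odd girth. They proved that minimum degree $\frac n3-n^{1-\delta}$ bounds the chromatic number for each fixed $\delta>0$, while $\frac n3-n^{1-o(1)}$ does not. Kim, Liu, Shangguan, Wang, Wu, and Xue \cite{KLS} proved that graphs near the threshold whose chromatic number tends to infinity resemble Hajnal's construction.

The closest work to ours is that of Li and Li \cite{LL}. Their main theorem states that $K_r$-free graphs with minimum degree at least $\frac{2r-5}{2r-3}n$ are $(r+1)$-colorable. For large triangle-free graphs with minimum degree at least $\frac n3-n^{1-\delta}$, they obtained the bound $10^{391}+1+\lceil(1+\e)(1-\delta)/\delta\rceil$. This gives a polynomial lower bound on $s_t(n)$ for $t\ge10^{391}+3$. To our knowledge, the order of $s_t(n)$ was not known for any $t$, nor was it known whether $s_5(n)$ tends to infinity.

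Our main result determines, up to a constant factor, how far below the threshold each additional color first becomes necessary.

\begin{theorem}\label{thm-main}
Let $r\ge3$ and $d\ge2$ be integers. There is a constant $C=C(r,d)$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}[(1)]
\item Every $n$-vertex $K_r$-free graph with minimum degree at least $\frac{2r-5}{2r-3}n-\frac1{100r^2d}\,n^{d/(d+1)}$ is $(r+d-1)$-colorable.
\item Some $n$-vertex $K_r$-free graph with minimum degree at least $\frac{2r-5}{2r-3}n-Cn^{d/(d+1)}$ has chromatic number at least $r+d$.
\end{enumerate}
\end{theorem}

For $d=2$, the bound of $r+1$ colors thus survives a deficiency of order $n^{2/3}$, and no more. Applying this case to large blow-ups recovers the main theorem of \cite{LL} for every $n$. For $r=3$ we obtain the following.

\begin{corollary}\label{cor}
For every $t\ge5$, we have $s_t(n)=\Theta\bigl(n^{(t-3)/(t-2)}\bigr)$. For $0<\delta<1$ and sufficiently large $n$, every $n$-vertex triangle-free graph with minimum degree at least $\frac n3-n^{1-\delta}$ has chromatic number at most $\max\{4,\lfloor1/\delta\rfloor+2\}$. This bound is attained whenever $1/\delta$ is not an integer.
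\end{corollary}

Part (2) of Theorem~\ref{thm-main} comes from choosing the parameters in the known Borsuk--Hajnal construction \cite{ABGKM,LT}. Part (1) rests on the following stability theorem.

\begin{theorem}\label{thm-structure}
For every $r\ge3$ there are $\e>0$ and $n_0$ with the following property. Let $n\ge n_0$ and $0<f\le\e n$, and let $G$ be an $n$-vertex $K_r$-free graph with $\delta(G)\ge\frac{2r-5}{2r-3}n-f$ and $\chi(G)\ge r+2$. Then there is a partition $V(G)=I_0\cup I_1\cup\dots\cup I_{r-2}\cup A$ such that
\begin{enumerate}[(1)]
\item $I_0,\dots,I_{r-2}$ are independent, and there is no edge between $I_0$ and $A$;
\item $|I_i|\ge\frac{2n}{2r-3}-4rf$ for $1\le i\le r-2$, and $|A|\le12rf$;
\item every odd cycle of $G[A]$ has length at least $n/(12r^2f)$.
\end{enumerate}
\end{theorem}

The corresponding structure theorems assume $\chi(G)\ge10^{391}+r-3$ in \cite{LL} and $\chi(G)\to\infty$ in \cite{KLS}. The value $r+2$ is optimal, as shown by the join of H\"aggkvist's graph with $r-3$ independent sets of suitable order.

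As in \cite{LL}, we use a theorem of \L uczak, Polcyn, and Reiher. The \emph{Andr\'asfai graph} $\Gamma_i$ has vertex set $\mathbb Z_{3i-1}$, and two residues are adjacent when their difference lies in $\{i,\dots,2i-1\}$. For $i\ge2$, split its vertices into the three \emph{blocks} $\{0,\dots,i-1\}$, $\{i,\dots,2i-1\}$, and $\{2i,\dots,3i-2\}$. Add vertices $x,y,g_1,g_2,g_3,h_1,h_2,h_3$ with edges $xy$, $xg_j$, $yh_j$, and $g_jh_k$ for $j\ne k$, and join $g_j$ and $h_j$ to the $j$th block. The \emph{Vega graphs} arise from this graph by deleting a subset of $\{y,2i-1\}$. A graph satisfies $\D_p$ if, for every $m\le p$ and every list of $3m$ vertices (repetitions allowed), some vertex is adjacent to at least $m+1$ entries of the list.

\begin{theorem}[\cite{LPR}]\label{thm-LPR}
A maximal triangle-free graph that satisfies $\D_4$ is a blow-up of an Andr\'asfai graph or of a Vega graph.
\end{theorem}

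The difficulty below the threshold is that a few exceptional vertices may carry the whole chromatic number while being invisible to degree counts. We therefore color all independent sets of size about $\frac n3$, rather than only the typical vertices. If three such sets nearly partition the graph, we do this directly. Otherwise the problem reduces to a finite weighted graph in which zero weights are allowed, and we study a weighting of minimal support. The proof does not need the catalogue of $12$-vertex graphs used in \cite{LL}.

We write $N(v)$ for the neighborhood of $v$ and $|G|$ for the order of $G$. In Section~\ref{sec-triangle}, the indices $j,k,l$ of a triple of objects satisfy $\{j,k,l\}=\{1,2,3\}$.

Sections~\ref{sec-triangle} and~\ref{sec-clique} produce large independent sets in triangle-free and $K_r$-free graphs, respectively. Section~\ref{sec-structure} proves Theorem~\ref{thm-structure}, and Section~\ref{sec-below} proves Theorem~\ref{thm-main} and Corollary~\ref{cor}. We end with two open problems.

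\section{Large independent sets in triangle-free graphs}\label{sec-triangle}

\subsection{Passing to a limit}

To avoid a hierarchy of error terms, we use an ultraproduct. Fix a nonprincipal ultrafilter on $\mathbb N$. Limits are taken along it, and a statement holds for \emph{most} $n$ if it holds on a member of it. A sequence $(G_n)$ of $K_r$-free graphs is \emph{$r$-dense} if $\lim|G_n|=\infty$ and $\lim\delta(G_n)/|G_n|\ge\frac{2r-5}{2r-3}$.

The \emph{limit} of such a sequence is its ultraproduct, a $K_r$-free graph with vertex set $V$. A \emph{set} in the limit always means an internal set, that is, one represented by subsets $X_n\subseteq V(G_n)$. Its \emph{measure} is
\[
\mu(X)=(2r-3)\lim|X_n|/|G_n|.
\]
This is finitely additive, and $\mu(V\setminus N(v))\le2$ for \emph{every} $v\in V$. We write $X\sub Y$ if $\mu(X\setminus Y)=0$, and $X\approx Y$ if $X\sub Y\sub X$. We say that $X$ \emph{enters} $Y$ if $\mu(X\cap Y)>0$.

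\begin{theorem}\label{thm-limit}
Let $r\ge3$, and let $(G_n)$ be an $r$-dense sequence with $\chi(G_n)\ge r+2$ for most $n$. Then the limit contains $r-2$ pairwise disjoint independent sets of measure $2$.
\end{theorem}

In this section we treat $r=3$, so $\mu(V)=3$ and $\mu(N(v))\ge1$ for every $v$. A \emph{unit} is an independent set of measure exactly $1$. A family of units is \emph{intersecting} if no two of its members are disjoint. For example, the units $J\sub U$ form an intersecting family whenever $\mu(U)<2$.

Given sets $U_1,\dots,U_p$, the \emph{profile} of a unit $J$ is $(\mu(J\cap U_i))_{i\le p}$. A family is \emph{closed} if it consists of all units whose profile lies in some closed subset of $\mathbb R^p$. Conditions such as $J\sub U_i$, $U_i\sub J$, and $J\approx U_i$ define closed families. The sets $U_i$ will always be clear from the description of the families.

\begin{lemma}\label{lem-color}
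Let $\F_1,\dots,\F_4$ be intersecting families that together contain all units. If $\F_1\cup\dots\cup\F_i$ is closed for every $i\le4$, then $\chi(G_n)\le4$ for most $n$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of profiles of units, and let $E\subseteq\Pi\times\Pi$ be the set of pairs of profiles of disjoint units. Both are compact, by countable saturation of ultraproducts. Call $Z\subseteq\Pi$ \emph{safe} if $Z\times Z$ is disjoint from $E$. By compactness, a closed safe set has a closed safe neighborhood in $\Pi$.

Let $Z_i$ be the closed set of profiles of $\F_1\cup\dots\cup\F_i$, and put $Z_0=\emptyset$. Then $Z_i\setminus Z_{i-1}$ is safe. Successively choose a closed safe neighborhood $C_i$ of $Z_i\setminus\bigcup_{h<i}\operatorname{int}C_h$. This is possible because that set is closed and, by induction, lies in $Z_i\setminus Z_{i-1}$. The sets $C_1,\dots,C_4$ cover $\Pi$.

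For $v\in V(G_n)$, choose $J_v\subseteq N(v)$ of order $\min\{|N(v)|,\lfloor|G_n|/3\rfloor\}$. Compute its profile in $G_n$ with the normalized counting measure, and give $v$ a color $i$ for which $C_i$ is nearest to this profile. Suppose that for most $n$ there is a monochromatic edge $uv$. Then one color $i$ occurs in this way for most $n$, and the sets $J_u,J_v$ define disjoint units. Their profiles lie in $\Pi=\bigcup_hC_h$, so they are at distance zero from $C_i$. This contradicts the safety of $C_i$.
\end{proof}

\subsection{Three units that partition the graph}

A \emph{balanced triple} consists of three units whose pairwise intersections are null. Its members cover $V$ up to a null set.

\begin{proposition}\label{prop-balanced}
Let $(G_n)$ be $3$-dense with $\chi(G_n)\ge5$ for most $n$. If the limit has a balanced triple, then it has an independent set of measure $2$.
\end{proposition}

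We first color one configuration that appears repeatedly. A \emph{hexagonal partition} consists of nine pairwise disjoint, possibly empty sets $P_j,P_j',R_j$ of total measure $3$ such that, for each $j$, the set $P_j\cup P_j'$ is independent and
\[
M_j=P_k\cup P_l\cup R_j\qquad\text{and}\qquad M_j'=P_k'\cup P_l'\cup R_j
\]
are units. Let $P=\bigcup_jP_j$, $P'=\bigcup_jP_j'$, $R=\bigcup_jR_j$, and $Y_j=P_j\cup P_j'\cup R_k\cup R_l$. The equations $\mu(M_j)=\mu(M_j')=1$ show that $P_j$ and $P_j'$ have the same measure $a_j$. With $a=a_1+a_2+a_3$ and $b_j=\mu(R_j)$, they also give
\begin{equation}\label{eq-hex}
b_j=1-a_k-a_l,\qquad b_1+b_2+b_3=3-2a,\qquad\mu(Y_j)=1+b_j.
\end{equation}

\begin{lemma}\label{lem-hex}
Suppose that the limit has a hexagonal partition satisfying
\begin{enumerate}[(i)]
\item $a_1,a_2,a_3>0$ and $a\ge1$, or
\item $a_1,a_2>0$, $a_3=0$, and $\frac12\le a<1$.
\end{enumerate}
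Then $\chi(G_n)\le4$ for most $n$.
\end{lemma}

\begin{proof}
A vertex $x\in P_j$ lies in the independent sets $M_k$, $M_l$, and $P_j\cup P_j'$. Hence $N(x)\sub M_j'$, and so $N(x)\approx M_j'$. Likewise $N(x)\approx M_j$ for $x\in P_j'$, and $N(x)\sub Y_j$ for $x\in R_j$. Considering which of the six sets $P_j,P_j'$ a unit $J$ enters, we see that
\begin{equation}\label{eq-types}
J\sub P,\quad J\sub P',\quad J\approx M_j,\quad J\approx M_j',\quad\text{or}\quad J\sub Y_j
\end{equation}
for some $j$, unless $J\sub R$ and $J$ enters all three $R_j$. In this exceptional case, a vertex of $J\cap R_j$ gives $\mu(J\cap(R_k\cup R_l))\le\mu(Y_j)-1=b_j$. Summing over $j$ yields $2\le3-2a$.

Assume (ii). An exceptional unit forces $a=\frac12$ and equality in all three inequalities. Then $\mu(J\cap R_3)=1-b_3=b_3$, so $R_3\sub J$. The sets $P$ and $P'$ are too small to contain a unit. Also $M_1,M_1'\sub Y_2$ and $M_2,M_2'\sub Y_1$. Thus every unit satisfies $J\sub Y_j$ for some $j$, or $R_3\sub J$. These four closed families are intersecting because $\mu(Y_j)<2$ and $b_3>0$. Lemma~\ref{lem-color} applies.

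Assume (i). There is no exceptional unit. Let $\F_4$ consist of the units with $J\sub P'$ or $J\approx M_j'$ for some $j$. It is intersecting, since $\mu(P'\cup R_j)=1+a_j<2$ and $M_j'\cap M_k'\supseteq P_l'$. For $j\le3$, with indices modulo $3$, let $\F_j$ consist of the units with $J\sub Y_j$ or $J\approx M_{j+1}$. It is intersecting, since $\mu(Y_j\cup M_{j+1})=2-a_{j+1}<2$.

It remains to place the units $J\sub P$. As for $\F_4$, they intersect each other and every unit $J'\approx M_k$. So we may add $J$ to $\F_j$ provided that it intersects every unit $J'\sub Y_j$.

If $a>1$, add $J$ to each $\F_j$ for which $\mu(P_j\setminus J)\le(a-1)/3$. There is at least one such $j$, because $\mu(P\setminus J)=a-1$. This is allowed, since every unit $J'\sub Y_j$ has $\mu(J'\cap P_j)\ge a_j-b_j=a-1$.

If $a=1$, then $J\approx P$ and $b_j=a_j>0$. The only obstruction to adding all such $J$ to $\F_j$ is a unit $J_j\approx P_j'\cup R_k\cup R_l$. If $J_1,J_2,J_3$ all exist, then a vertex $x\in R_j\cap J_k\cap J_l$ has $N(x)\sub P_j\cup P_j'$. This gives $a_j\ge\frac12$ for every $j$, contrary to $a=1$. So some $\F_j$ can receive them.

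In both cases the four families are closed, and Lemma~\ref{lem-color} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-balanced}]
Suppose that no independent set has measure $2$.

\begin{claim}\label{cl-flip}
Let $(X,I,I')$ and $(X,J,J')$ be balanced triples. Then $\mu(I\cap J)\ne\frac12$. If $\mu(I\cap J)<\frac12$, then $N(x)\approx X$ for every $x\in I\cap J$.
\end{claim}

\begin{proof}
Put $A=I\cap J$, $A'=I'\cap J'$, $B=I\cap J'$, and $B'=I'\cap J$. Then $\mu(A)=\mu(A')$ and $\mu(B)=\mu(B')=1-\mu(A)$. Every edge within the union of these four sets joins $A$ to $A'$ or $B$ to $B'$. If $x\in A$ and $x'\in A'$ are adjacent, then $N(x)\sub A'\cup X$ and $N(x')\sub A\cup X$ are disjoint, so $\mu(A)\ge\frac12$. The second assertion follows.

Now suppose that $\mu(A)=\frac12$. The union of the four sets has measure $2$, so it contains an edge. By symmetry, we may take this to be an edge $xx'$ as above. Then $X\approx S_0\cup S_1$ for disjoint sets $S_0,S_1\subseteq X$ of measure $\frac12$, with $N(x)\approx A'\cup S_0$ and $N(x')\approx A\cup S_1$. After deleting null sets, we may assume that $X,A,A',B,B'$ are disjoint and that $A'\cup S_0$ and $A\cup S_1$ are independent. Every vertex of $A$ then has neighborhood $\approx A'\cup S_0$, and every vertex of $A'$ has neighborhood $\approx A\cup S_1$.

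Suppose that $B\cup B'$ is independent. Each of its vertices then has neighborhood $\approx X$. A unit $K$ that enters $B\cup B'$ therefore satisfies $K\sub A\cup B\cup B'$ or $K\sub A'\cup B\cup B'$. Any other unit agrees with $A\cup S_1$, $A'\cup S_0$, or $X$ up to a null set, so $S_0\sub K$ or $S_1\sub K$. These four closed intersecting families contradict Lemma~\ref{lem-color}.

Hence there is an edge between $B$ and $B'$. As before, we obtain $X\approx T_0\cup T_1$ with disjoint halves $T_0,T_1\subseteq X$ such that $B'\cup T_0$ and $B\cup T_1$ are independent. Exchanging $(B,T_1)$ and $(B',T_0)$ if necessary, assume that $S_1$ enters $T_1$. Then
\begin{gather*}
(P_1,P_2,P_3)=(A,B,S_1\cap T_1),\qquad(P_1',P_2',P_3')=(B',A',S_0\cap T_0),\\
(R_1,R_2,R_3)=(S_0\cap T_1,S_1\cap T_0,\emptyset)
\end{gather*}
is a hexagonal partition of type (i), contradicting Lemma~\ref{lem-hex}.
\end{proof}

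Fix a balanced triple $(X_1,X_2,X_3)$ of pairwise disjoint sets.

\begin{claim}\label{cl-middle}
No unit $I$ satisfies $0<\mu(I\cap X_j)\le\frac12$ for all three $j$.
\end{claim}

\begin{proof}
Suppose that $I$ does. Put $I_j=I\cap X_j$ and $O_j=X_j\setminus I$, so that $N(v)\sub O_k\cup O_l$ for $v\in I_j$. Call $v\in I_j$ and $v'\in I_k$ \emph{opposed} if $N(v)\cap N(v')$ is null. In that case $(I,N(v),N(v'))$ is a balanced triple, and $O_k\sub N(v)$.

First suppose that no two of some $v_1\in I_1$, $v_2\in I_2$, $v_3\in I_3$ are opposed. Each set $P_j=X_j\cap N(v_k)\cap N(v_l)$ has positive measure. Moreover,
\[
3\le\sum_j\mu(N(v_j))\le2+\sum_j\mu(P_j).
\]
Choose $u_j\in P_j$. A vertex of $X_j$ is adjacent to neither $v_j$ nor $u_j$, and to at most one end of each of the edges $v_ku_l$ and $v_lu_k$. Summing the measures of the six neighborhoods shows that each of them equals $1$, and that almost every vertex has exactly two neighbors among these six vertices. Define
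\[
P_j'=X_j\cap N(u_k)\cap N(u_l),\qquad R_j=(X_k\cup X_l)\cap N(v_j)\cap N(u_j).
\]
Then $M_j\subseteq N(v_j)$ and $M_j'\subseteq N(u_j)$, with equality up to null sets, and $P_j\cup P_j'\subseteq X_j$. This is a hexagonal partition of type (i), a contradiction. So every such triple contains an opposed pair.

Next suppose that opposed pairs occur between two different pairs of the classes $I_j$. Say $v_1\in I_1$ is opposed to $v_3\in I_3$, and $v_2\in I_2$ is opposed to $v_3'\in I_3$. Then $N(v_1)\cap N(v_2)\approx O_3$, so $Z=N(v_1)\cap N(v_3')$ has measure $\mu(I_3)\in(0,\frac12]$. Claim~\ref{cl-flip}, applied to $(I,N(v_1),N(v_3))$ and $(I,N(v_3'),N(v_2))$, gives $N(x)\approx I$ for all $x\in Z$. But $Z\sub X_2$, and a vertex of $X_2$ has no neighbor in $I_2$. This is a contradiction.

We may therefore assume that all opposed pairs lie between $I_1$ and $I_2$. Then every pair in $I_1\times I_2$ is opposed. Fix $v_1\in I_1$ and $v_2\in I_2$, and note that $N(v)\approx N(v_1)$ for all $v\in I_1$. Put $P_3=P_3'=\emptyset$, $R_3=I_3$, and
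\begin{align*}
P_1&=(X_3\cap N(v_2))\setminus N(v_1),&P_1'&=I_1,&R_1&=X_2\cap N(v_1),\\
P_2&=(X_3\cap N(v_1))\setminus N(v_2),&P_2'&=I_2,&R_2&=X_1\cap N(v_2).
\end{align*}
The sets $M_1,M_2,M_3,M_1',M_2',M_3'$ are subsets of full measure of $N(v_1),N(v_2),X_3,X_2,X_1,I$, respectively. If $x\in P_1$ were adjacent to $v\in I_1$, then $N(x)$ would avoid $N(v)\cup N(v_2)\cup X_3$. This would give $N(x)\sub I_1\cup I_2$, a set of measure less than $1$. Hence $P_1\cup P_1'$ is independent, and by symmetry so is $P_2\cup P_2'$. Since $a=1-\mu(I_3)\in[\frac12,1)$, this is a hexagonal partition of type (ii), again contradicting Lemma~\ref{lem-hex}.
\end{proof}

Consider profiles $(q_1,q_2,q_3)$ with respect to $X_1,X_2,X_3$. Call the three permutations of $(\frac12,\frac12,0)$ \emph{corners}. By Claim~\ref{cl-middle}, every profile is a corner or has a coordinate greater than $\frac12$. Two disjoint units cannot have the same corner as their profile. For instance, if $I$ and $I'$ both had profile $(\frac12,\frac12,0)$, then $(X_3,I,I')$ and $(X_3,X_1,X_2)$ would contradict Claim~\ref{cl-flip}.

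Let $\F_1$ consist of the units with profile $(\frac12,\frac12,0)$. Let $\F_2$ consist of the remaining units with $q_1\ge\frac12$, let $\F_3$ consist of the remaining units with $q_2\ge\frac12$, and let $\F_4$ contain the rest. Two disjoint members of $\F_2$ would both have $q_1=\frac12$, and hence profile $(\frac12,0,\frac12)$. So $\F_2$ is intersecting, and similarly so is $\F_3$. Every member of $\F_4$ has $q_3>\frac12$, so $\F_4$ is intersecting too. All unions $\F_1\cup\dots\cup\F_i$ are closed, and Lemma~\ref{lem-color} gives the final contradiction.
\end{proof}

\subsection{Weighted graphs}

A weighting $w\colon V(F)\to[0,\infty)$ of a finite graph $F$ is \emph{admissible} if $w(V(F))=3$ and $w(N(z))\ge1$ for every vertex $z$, including the vertices of weight zero.

\begin{proposition}\label{prop-weighted}
Every finite triangle-free graph with an admissible weighting is $4$-colorable.
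\end{proposition}

\begin{proof}
Suppose that $F$ is a counterexample. We may assume that it is maximal triangle-free. Choose an admissible weighting $w$ whose support $S$ is as small as possible, and write $N_S(z)=N(z)\cap S$.

\begin{claim}\label{cl-common}
There are no three pairwise disjoint independent sets of weight at least $1$. Any two nonadjacent vertices of $F$ have a common neighbor in $S$.
\end{claim}

\begin{proof}
Suppose that three such sets exist. Replacing each vertex $z$ by $1+\lfloor nw(z)\rfloor$ copies gives a $3$-dense sequence whose limit has a balanced triple. By Proposition~\ref{prop-balanced}, $F$ has a maximal independent set $I$ with $w(I)\ge2$. Put $B=V(F)\setminus I$. Then $w(B)=1$, and every vertex of $I$ is adjacent to all of $B\cap S$. Each vertex of $B$ has a neighbor in $I$, and hence none in $B\cap S$. So for every edge $zz'$ in $B$, the sets $N_S(z)$ and $N_S(z')$ partition $I\cap S$. A fixed vertex of $I\cap S$ is thus adjacent to exactly one end of each such edge. Hence $F[B]$ is bipartite and $\chi(F)\le3$, a contradiction.

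Nonadjacent vertices $u,v$ have a common neighbor $z$ by maximality. If they have none in $S$, then $N_S(u),N_S(v),N_S(z)$ contradict the first assertion.
\end{proof}

Consequently, $F[S]$ is maximal triangle-free, and $N_S(z)$ is a maximal independent set of $F[S]$ for every $z\in V(F)$. Call an induced $6$-cycle of $F[S]$ \emph{tight} if no vertex of $S$ has three neighbors on it.

\begin{claim}\label{cl-tight}
No vertex of $F$ has three neighbors on a tight $6$-cycle.
\end{claim}

\begin{proof}
Label a tight $6$-cycle so that its edges are $v_ju_k$ for $j\ne k$. Summing weighted degrees shows that its six vertices have weighted degree $1$, and that every vertex of $S$ has exactly two neighbors on it. So $S$ is partitioned into the nine nonempty independent sets
\[
P_j=N_S(v_k)\cap N_S(v_l),\qquad P_j'=N_S(u_k)\cap N_S(u_l),\qquad R_j=N_S(v_j)\cap N_S(u_j).
\]
Define $P,P',Y_j,a_j,b_j,a$ as before, with $w$ in place of $\mu$. We have $N_S(v_j)=P_k\cup P_l\cup R_j$ and $N_S(u_j)=P_k'\cup P_l'\cup R_j$, so \eqref{eq-hex} holds. Triangle-freeness gives
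\begin{equation}\label{eq-nbhd}
N_S(x)\subseteq P'\cup R_j\ \ (x\in P_j),\qquad N_S(x)\subseteq P\cup R_j\ \ (x\in P_j'),\qquad N_S(x)\subseteq Y_j\ \ (x\in R_j).
\end{equation}
By Claim~\ref{cl-common}, $P_j$ is therefore complete to $P_k'$ for $j\ne k$.

A vertex $z$ with three neighbors on the cycle has $N_S(z)\subseteq P$ or $N_S(z)\subseteq P'$, which forces $a\ge1$. So suppose that there is a tight $6$-cycle with $a\ge1$, and choose one that minimizes $\max_ja_j$. Note that $b_j\le a_j$ and $b_1+b_2+b_3\le1$.

The sets $N(v_1),N(v_2),N(v_3)$ are independent. So is the set of vertices with no neighbor in $P'$. Indeed, $P'$ is independent and has weight at least $1$, so an edge $zz'$ in that set would make $N_S(z),N_S(z'),P'$ contradict Claim~\ref{cl-common}. Since $\chi(F)\ge5$, some vertex $z$ lies in none of these four sets. Put $J=N_S(z)$, and assume by symmetry that $J$ intersects $P_1'$. Since $v_j\notin J$ and $J$ is a maximal independent set of $F[S]$, it intersects every $N_S(v_j)$. It avoids $P_2\cup P_3$, so it intersects $R_1$.

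By \eqref{eq-nbhd}, whenever $J$ intersects $R_j$ we have
\begin{equation}\label{eq-Y}
w(J\cap Y_j)\le b_j.
\end{equation}
If $J$ intersected all three $R_j$, then summing would give $w(J)+w(J\cap\bigcup_jR_j)\le1$, which is impossible. So $J$ avoids $R_2$ or $R_3$. As it intersects both $N_S(v_2)$ and $N_S(v_3)$, it must intersect $P_1$. It thus avoids $P_2'\cup P_3'$, and $J\subseteq Y_1\cup R_1$. If $J$ intersected $R_k$ for some $k\ne1$, then \eqref{eq-Y} would give $w(J)\le b_1+b_k<1$.

Hence $J$ lies in the union of $C_1=P_1$, $C_2=P_1'$, and $C_3=R_1$, and it intersects all three. Choose $x_j\in J\cap C_j$. Applying \eqref{eq-nbhd} to $x_j$ gives $w(J\cap(C_k\cup C_l))\le a_1$. Summing over $j$, we obtain $a_1\ge\frac23$.

By \eqref{eq-nbhd}, a vertex of $S$ outside $C_1\cup C_2\cup C_3$ has neighbors in at most one $C_j$. So a common neighbor $y_j\in S$ of $x_k$ and $x_l$ lies in $C_j$. The vertices $x_j,y_j$ form an induced $6$-cycle. It is tight, because a vertex of $C_j$ is adjacent to at most one end of each of $x_ky_l$ and $x_ly_k$, while any other vertex of $S$ has neighbors in only one $C_j$. The vertex $z$ has three neighbors on this cycle, so its parameter $a$ is at least $1$. Its two classes $P_j$ and $P_j'$ both lie in $C_j$, which has weight at most $1$. So all its parameters $a_j$ are at most $\frac12$, contradicting the choice of the original cycle.
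\end{proof}

For a list of $3m$ vertices, let $\nu(x)$ be the multiplicity of $x$ in the list divided by $m$. The next claim is where we use the minimality of $S$.

\begin{claim}\label{cl-subtract}
If a list of $3m$ vertices of $S$ satisfies $\nu(N(z))\le1$ for every $z\in V(F)$, then $w=\nu$.
\end{claim}

\begin{proof}
Let $\tau$ be the minimum of $w(x)/\nu(x)$ over the listed vertices. Both weightings have total weight $3$, so $0<\tau\le1$, and $\tau=1$ only if $w=\nu$. If $\tau<1$, then $(w-\tau\nu)/(1-\tau)$ is an admissible weighting with smaller support.
\end{proof}

\begin{claim}\label{cl-D3}
The graph $F[S]$ satisfies $\D_3$. There is a list of twelve vertices of $S$ such that $\nu(N(x))=1$ for every $x\in S$.
\end{claim}

\begin{proof}
Consider a list of $3m$ vertices of $S$ such that every vertex of $S$ is adjacent to at most $m$ entries. Summing weighted degrees shows that every vertex of $S$ is adjacent to exactly $m$ entries. As in \cite{LL}, the positions of the list then form an $m$-regular triangle-free graph on $3m$ vertices, so $m$ is even. If $m=2$, this graph is $C_6$. It has no twins, so the entries are distinct and form a tight $6$-cycle. By Claims~\ref{cl-tight} and~\ref{cl-subtract}, this cycle is all of $F[S]$. But $C_6$ is not maximal triangle-free. Hence $\D_3$ holds.

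It remains to show that $\D_4$ fails. Otherwise Theorem~\ref{thm-LPR} applies to $F[S]$. It suffices to find four vertices that meet every maximal independent set of $F[S]$, since their neighborhoods then cover $F$. Every independent set of $\Gamma_i$ lies in an interval of $i$ consecutive residues, so $\{0,i,2i\}$ meets every maximal one. In a Vega graph we take $\{x,g_1,g_2,g_3\}$. A maximal independent set avoiding these vertices contains a neighbor of $x$, which must be $y$. It then avoids every $h_j$, so to contain neighbors of $g_1,g_2,g_3$ it must meet all three blocks. No interval of $i$ residues does so. In a blow-up, we take one copy of each chosen vertex.
\end{proof}

We now distinguish two cases. A \emph{cube} is the graph on $v_1,\dots,v_4,u_1,\dots,u_4$ with edges $v_iu_h$ for $i\ne h$. The first case adapts the cube arguments of \cite{B,LPR}.

\medskip\noindent\textbf{Case 1: $F[S]$ contains an induced cube.}
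Choose a common neighbor $c_i\in S$ of $v_i$ and $u_i$. It has no other neighbor in the cube. If three of the $c_i$ are independent, then one of them can be replaced by a vertex adjacent to the other two. To see this, apply $\D_3$ to the nine vertices with these three indices. Every independent $4$-set among them consists of some $v_i,u_i$ and the two other vertices $c_h$.

We can arrange that $c_1,\dots,c_4$ span a perfect matching. If they do not, their edges form a (possibly empty) star, so three of them are independent. After one replacement and relabeling, $c_1$ is adjacent to $c_2$ and $c_3$. If there is still no perfect matching, then $c_2,c_3,c_4$ are independent, and a second replacement creates one.

These twelve vertices now contain no independent $5$-set. Indeed, an independent set containing both $v_i$ and $u_i$ contains no other vertex of the cube and at most two vertices $c_h$. Any other independent set has at most one vertex of each index. By Claim~\ref{cl-subtract}, $w$ is uniform on the twelve vertices, so every vertex of $F$ has exactly four neighbors among them. In particular, the $c_i$ induce a $4$-cycle. Every vertex of $F$ is therefore adjacent to one of the two opposite pairs of this cycle, to at least three $v_i$, or to at least three $u_i$. Each of these four conditions defines an independent set, a contradiction.

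\medskip\noindent\textbf{Case 2: $F[S]$ contains no induced cube.}
In this case all common neighbors are taken in $S$. If every three vertices of an independent set $T\subseteq S$ have a common neighbor, then so does $T$. Otherwise a minimal subset without a common neighbor would have at least four vertices. Four of them, together with vertices adjacent to the whole subset except one of these four, would induce a cube.

Take the list from Claim~\ref{cl-D3}. Let $T\subseteq S$ be an independent set with no common neighbor, and choose $v_1,v_2,v_3\in T$ with no common neighbor. Partition $S$ as follows. The vertices adjacent to $v_k$ and $v_l$ form the nonempty set $P_j$. Those adjacent only to $v_j$ form $Q_j$, and those adjacent to none of the three form $Q_0\supseteq T$. Put $P=P_1\cup P_2\cup P_3$. Since $\sum_j\nu(N(v_j))=3=\nu(S)$, we have $\nu(P)=\nu(Q_0)$.

The set $P$ is independent, and any three of its vertices have a common neighbor. If they lie in $P_k\cup P_l$, take $v_j$. Otherwise they form an induced $6$-cycle with $v_1,v_2,v_3$, and $\D_2$ supplies one. Hence $P$ has a common neighbor $y$, and
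\begin{equation}\label{eq-T}
\nu(T)\le\nu(Q_0)=\nu(P)\le\nu(N(y))=1.
\end{equation}
Independent sets with a common neighbor also have $\nu$-weight at most $1$. So Claim~\ref{cl-subtract} gives $w=\nu$. In particular, every vertex of $S$ has weight at least $\frac14$, and $F[S]$ has maximum degree at most $4$.

Suppose that $T=N_S(z)$ has no common neighbor for some $z\in V(F)$. Then equality holds throughout \eqref{eq-T}, so $N_S(y)=P$. The vertex $y$ lies in $Q_0$ and differs from every $v_j$. Hence $Q_0=\{v_1,v_2,v_3,y\}$, and these four vertices have weight $\frac14$ each. A vertex $p\in P_j$ has $N_S(p)\subseteq\{v_k,v_l,y\}\cup Q_j$, and no vertex of $Q_j$ has a neighbor in this set. By Claim~\ref{cl-common}, $p$ is adjacent to all of $Q_j$. Thus $1=\nu(N(p))=\frac34+\nu(Q_j)$ for each $j$. This gives $\nu(S)=1+1+\frac34\ne3$, a contradiction.

So each maximal independent set $N_S(z)$ equals $N_S(\varphi(z))$ for some $\varphi(z)\in S$. By Claim~\ref{cl-common}, $\varphi$ is a homomorphism from $F$ to $F[S]$. The latter graph is $4$-colorable by Brooks' theorem. This contradiction completes the proof.
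\end{proof}

\subsection{Proof of Theorem~\ref{thm-limit} for $r=3$}

The next lemma is a special case of a theorem of Liu, Shangguan, Skokan, and Xu \cite{LSSX}. We include a short proof.

\begin{lemma}[\cite{LSSX}]\label{lem-blowup}
Let $G$ be a triangle-free graph in which any two nonadjacent vertices, distinct or not, have at least $\eta|G|$ common neighbors, where $\eta>0$. Then $G$ is a blow-up of a graph whose order is bounded in terms of $\eta$.
\end{lemma}

\begin{proof}
If $x\in N(u)\setminus N(v)$, then $N(x)\cap N(v)\subseteq N(v)\setminus N(u)$. So distinct neighborhoods differ in at least $\eta|G|$ vertices. If the neighborhoods shatter $\{x_1,\dots,x_p\}$, choose $y_i$ adjacent to exactly $x_1,\dots,x_{i-1}$ in this set. The sets $N(x_i)\cap N(y_i)$ are pairwise disjoint, so $p\le1/\eta$. If there are $L$ distinct neighborhoods, then a random sample of $q=\lceil2\eta^{-1}\ln L\rceil$ vertices distinguishes all of them with positive probability. The Sauer--Shelah lemma gives $L\le(q+1)^{1/\eta}$, which bounds $L$.
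\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-limit} for $r=3$]
We may assume that each $G_n$ is maximal triangle-free. In each $G_n$, choose a nonadjacent pair (possibly equal) with the fewest common neighbors, and let $u,v$ be the resulting vertices of the limit.

If $\mu(N(u)\cap N(v))>0$, then Lemma~\ref{lem-blowup} shows that most $G_n$ are blow-ups of one fixed graph $F$. The measures of the vertex classes form an admissible weighting of $F$, while $\chi(F)\ge5$. This contradicts Proposition~\ref{prop-weighted}.

So $N(u)\cap N(v)$ is null. By maximality, $u$ and $v$ have a common neighbor $z$. Then $(N(u),N(v),N(z))$ is a balanced triple, and Proposition~\ref{prop-balanced} applies.
\end{proof}

\section{Extension to $K_r$-free graphs}\label{sec-clique}

The first count below goes back to Goddard and Lyle \cite{GL}, and its near-equality case is studied in \cite{LL}. In the limit, the equality case has a short analysis.

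\begin{proof}[Proof of Theorem~\ref{thm-limit} for $r\ge4$]
We use induction on $r$ and assume that each $G_n$ is maximal $K_r$-free. Let $I_n$ be a maximum independent set of $G_n$, let $I$ be the corresponding set in the limit, and put $\alpha=\mu(I)$. Write $M(x)=V\setminus N(x)$, so that $\mu(M(x))\le2$. Every independent set has measure at most $\alpha$, and $\alpha\le2$.

First suppose that $I_n$ is complete to the rest of $G_n$ for most $n$. Since $\mu(V\setminus I)\ge2r-5$, the graphs $G_n-I_n$ form an $(r-1)$-dense sequence with chromatic number at least $r+1$. By induction, $V\setminus I$ contains $r-3$ disjoint independent sets of $\mu$-measure $2(2r-3-\alpha)/(2r-5)\ge2$. Hence $\alpha=2$, and these sets together with $I$ are as required.

Otherwise there are nonadjacent vertices $u\in I$ and $v\notin I$. Choose a neighbor $v'\in I$ of $v$, and put
\[
L=M(u)\cap M(v),\qquad W=N(u)\cap N(v),\qquad W'=W\cap N(v').
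\]
By maximality, $W$ contains an $(r-2)$-clique. The common neighborhood of any such clique is independent, contains $u$ and $v$, and has measure at least $(2r-3)-2(r-2)=1$. It therefore lies in $L$. So $\mu(L)\ge1$ and $\alpha\ge1$. As $I\subseteq M(u)\cap M(v')$, we get
\begin{equation}\label{eq-W}
\mu(W')\ge(2r-3)-2-(2-\mu(L))-(2-\alpha)=2(r-4)+\alpha+\mu(L)-1.
\end{equation}
The set $W'$ is $K_{r-2}$-free, since it is complete to the edge $vv'$. Greedily choose an $(r-4)$-clique in $W'$. Its common neighborhood $I'$ in $W'$ is independent and has measure at least $\alpha+\mu(L)-1$. Hence $\mu(L)=1$ and $\mu(I')=\alpha$. It follows that for every $(r-2)$-clique $T\subseteq W$, the sets $M(t)$ with $t\in T$ have measure $2$ and partition $V\setminus L$ up to null sets.

Fix such a clique $T=\{t_1,\dots,t_{r-2}\}$. Let $U_i\approx M(t_i)$ be the set of vertices whose only nonneighbor in $T$ is $t_i$, and put $W_i=W\cap U_i$. Both $U_i\cap N(u)$ and $U_i\cap N(v)$ are independent, since each is complete to an $(r-2)$-clique. For $x\in W_i$, replacing $t_i$ by $x$ in $T$ shows that $M(x)\approx U_i$.

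The sets $W_i$ cover $W$ up to a null set, so some $W_i$ contains a vertex $x\in I'$. Then $I'\sub M(x)\cap W\approx W_i$, so $\mu(W_i)=\alpha$. The independent sets $U_i\cap N(u)$ and $U_i\cap N(v)$ contain $W_i$, and hence agree with it up to null sets. Since $U_i\cap L$ is null, we conclude that $U_i\approx W_i$. Thus $\alpha=2$.

Now \eqref{eq-W} gives $\mu(W')\ge2(r-3)$. The set $W'$ cannot enter all $r-2$ sets $W_i$, since we could then greedily find a $K_{r-2}$ in it. So $r-3$ of the sets $W_i$ have measure $2$. They are independent and pairwise disjoint, and they lie in $N(u)\subseteq V\setminus I$. Together with $I$, they are the required sets.
\end{proof}

\section{The structure of graphs with chromatic number at least $r+2$}\label{sec-structure}

We now improve the $o(n)$ error in Theorem~\ref{thm-limit} to $O(f)$.

\begin{proof}[Proof of Theorem~\ref{thm-structure}]
Put $k=r-2$ and $m=n/(2k+1)$. Every vertex has at most $2m+f$ nonneighbors, counting itself. If $\e$ is small and $n_0$ is large, then $(k+1)f\le m/200$, and $G$ has disjoint independent sets $I_1,\dots,I_k$ of order at least $2m-m/(200k)$. Indeed, a sequence of graphs violating this with $\e\to0$ and $n\to\infty$ would contradict Theorem~\ref{thm-limit}.

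Enlarge these sets until every vertex of $B=V(G)\setminus\bigcup_iI_i$ has a neighbor in each of them. Put $D_i=2m+f-|I_i|\ge0$ and $D=\sum_iD_i$. Then
\[
D\le m/100,\qquad|I_i|\ge2m-D,\qquad|B|=m+D-kf.
\]
Each vertex of $I_i$ has at most $D_i$ nonneighbors outside $I_i$. Choosing vertices greedily, starting with the smallest set, gives the following fact.
\begin{itemize}
\item[$(*)$] If $X_i\subseteq I_i$ are nonempty sets and at most one of them has order at most $D$, then some clique has a vertex in every $X_i$.
\end{itemize}

For $b\in B$, let $d_B(b)$ be its number of neighbors in $B$, and let $\bar d(b)$ be its number of nonneighbors in $\bigcup_iI_i$. Since $4m-4D>2m+f$, the sets $N(b)\cap I_i$ satisfy the hypothesis of $(*)$. The resulting $k$-clique is complete to all but at most $D$ vertices of $B$. As $G$ is $K_{k+2}$-free, we obtain $d_B(b)\le D$. Therefore
\begin{equation}\label{eq-dbar}
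\bar d(b)\le2m+f-|B|+d_B(b)=m+(k+1)f-D+d_B(b)\le m+(k+1)f\le1.01m.
\end{equation}

Let $A$ be the set of nonisolated vertices of $G[B]$, and put $I_0=B\setminus A$. Then (1) holds and $\chi(G)\le k+\max\{1,\chi(G[A])\}$. In particular, $G[A]$ is not bipartite.

Consider an edge $bb'$ of $G[A]$. By \eqref{eq-dbar}, at most one of the sets $N(b)\cap N(b')\cap I_i$ has order at most $D$. By $(*)$, one of them is empty. For this index $i$,
\begin{equation}\label{eq-cover}
2m+f-D\le|I_i|\le\bar d(b)+\bar d(b'),
\end{equation}
and each of $b,b'$ has at least $|I_i|-1.01m\ge0.98m$ nonneighbors in $I_i$. By \eqref{eq-dbar}, this happens for only one index $i$ at each vertex. So $i$ is constant on each component of $G[A]$. Counting nonedges gives $0.98m|A|\le\sum_i|I_i|D_i\le(2m+f)D$, and hence $|A|\le3D$.

Let $Z$ be a shortest odd cycle of $G[A]$. Let $\ell$ be its length and $i$ the index of its component. Each vertex of $I_i$ has at least $(\ell+1)/2$ nonneighbors on $Z$. So \eqref{eq-dbar} gives $\frac{\ell+1}2(2m-D)\le\ell(m+(k+1)f)$, and therefore
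\begin{equation}\label{eq-girth}
\ell\ge\frac m{D+2(k+1)f}\ge50.
\end{equation}

Suppose that $D\ge2(2k+1)f$. By \eqref{eq-dbar} and \eqref{eq-cover}, every edge $bb'$ of $G[A]$ satisfies
\[
d_B(b)+d_B(b')\ge D-(2k+1)f\ge D/2.
\]
A vertex has at most two neighbors on a shortest odd cycle of length at least $5$. Hence
\[
\ell D/4\le\sum_{b\in V(Z)}d_B(b)\le2|A|\le6D,
\]
which contradicts \eqref{eq-girth}. So $D<2(2k+1)f<4rf$. This gives (2), and \eqref{eq-girth} gives $\ell\ge m/(6rf)\ge n/(12r^2f)$, which is (3).
\end{proof}

\section{Below the threshold}\label{sec-below}

\subsection{Bounding the chromatic number}

Following \cite{BCT,LL}, we use a theorem of Kierstead, Szemer\'edi, and Trotter.

\begin{theorem}[\cite{KST}]\label{thm-KST}
Let $d$ be a positive integer. A graph on $N$ vertices with no odd cycle of length at most $4dN^{1/d}+1$ is $(d+1)$-colorable.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}(1)]
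We may assume that $\chi(G)\ge r+2$. Apply Theorem~\ref{thm-structure} with $f=n^{d/(d+1)}/(100r^2d)$. Then $|A|\le n^{d/(d+1)}$, and every odd cycle of $G[A]$ has length at least
\[
8dn^{1/(d+1)}>4d|A|^{1/d}+1.
\]
By Theorem~\ref{thm-KST}, $G[A]$ is $(d+1)$-colorable. One of these colors can be reused on $I_0$, so $\chi(G)\le(r-2)+(d+1)$.
\end{proof}

\subsection{A matching construction}

We use a Borsuk--Hajnal graph \cite{ABGKM,LT} built on a net of the sphere. Mycielski's recoloring argument shows that it needs one more color than its Borsuk part.

\begin{proof}[Proof of Theorem~\ref{thm-main}(2)]
Implicit constants depend only on $r$ and $d$. Put $\theta=n^{-1/(d+1)}$ and $m=\lfloor n/(2r-3)\rfloor$. Let $Y$ be a maximal subset of the unit sphere $S^d\subseteq\mathbb R^{d+1}$ with pairwise Euclidean distances at least $\theta$, and put $A=Y\cup(-Y)$. Comparing volumes gives $|A|=\Theta(\theta^{-d})=\Theta(\theta n)$. It also shows that, for each $x\in S^d$, only $O(\theta^{1-d})$ points $p\in A$ satisfy $|\langle x,p\rangle|\le\theta$. Since $A=-A$, a proportion $\frac12-O(\theta)$ of the points $p\in A$ satisfy $\langle x,p\rangle>\theta$.

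Let $I_1$ consist of $\lfloor2m/|A|\rfloor$ copies of each point of $A$. Let $I_2,\dots,I_{r-2}$ have $2m$ vertices each, and choose $I_0$ so that $A,I_0,\dots,I_{r-2}$ have $n$ vertices in total. Then $|I_1|=2m-O(\theta n)$ and $|I_0|=m+O(\theta n)$. Define $G$ by the following edges.
\begin{itemize}
\item Join $x,y\in A$ if $\|x+y\|\le2\theta$.
\item Join $x\in A$ to the copies of $p$ in $I_1$ if $\langle x,p\rangle>\theta$.
\item Join $I_0$ completely to $I_1$, and join each $I_i$ with $i\ge2$ to all vertices outside it.
\end{itemize}
Every vertex has at most $2m+O(\theta n)$ nonneighbors. Since $\theta n=n^{d/(d+1)}$, the minimum degree is as required.

Let $G'=G[A\cup I_0\cup I_1]$. A triangle in $A$ would give $2\le6\theta$, which is false for large $n$. A common neighbor $p\in I_1$ of adjacent $x,y\in A$ would give $\langle x+y,p\rangle>2\theta$, which is also impossible. Hence $G'$ is triangle-free and $G$ is $K_r$-free.

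The open balls of radius $\theta$ centered at the points of $A$ cover $S^d$. Given a coloring of $A$ with $d+1$ colors, take the union of these balls over each color class. By the Lyusternik--Shnirel'man theorem, one of these $d+1$ open sets contains two antipodal points. The corresponding centers are adjacent. So $\chi(G[A])\ge d+2$.

Suppose that $G'$ has a proper coloring with $d+2$ colors. Fix a color used on $I_0$, and note that it is absent from $I_1$. Recolor each $x\in A$ of this color with the color of a copy of $-x$ in $I_1$. That copy is adjacent to every neighbor $y\in A$ of $x$, because $\langle y,-x\rangle\ge1-2\theta^2>\theta$. The recolored vertices are pairwise nonadjacent, so we obtain a proper $(d+1)$-coloring of $G[A]$, a contradiction. Thus $\chi(G)=\chi(G')+r-3\ge r+d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first assertion is Theorem~\ref{thm-main} with $r=3$ and $d=t-3$. For the second, apply part (1) with $d=\max\{2,\lfloor1/\delta\rfloor\}$, for which $d/(d+1)>1-\delta$. If $1/\delta>3$ is not an integer, then $d=\lfloor1/\delta\rfloor-1$ satisfies $d/(d+1)<1-\delta$, so part (2) shows that the bound is attained. If $1/\delta<3$, the bound equals $4$ and is attained by H\"aggkvist's graphs.
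\end{proof}

\section{Concluding remarks}

Corollary~\ref{cor} gives the order of $s_t(n)$ but not a leading constant. We have not optimized the constants in Theorem~\ref{thm-main}.

\begin{problem}
Does $s_t(n)/n^{(t-3)/(t-2)}$ converge for every $t\ge5$? If so, what is the limit for $t=5$?
\end{problem}

Because we pass to a limit, our proof gives no value for $\e$ or $n_0$ in Theorem~\ref{thm-structure}. It does show that triangle-free graphs with chromatic number at least $5$ and minimum degree close to $\frac n3$ have independence number close to $\frac{2n}3$. This suggests a quantitative question.

\begin{problem}
For $\beta<\frac23$, how large can $\delta(G)/|G|$ be if $G$ is triangle-free, $\chi(G)\ge5$, and $\alpha(G)\le\beta|G|$?
\end{problem}

By Theorem~\ref{thm-limit}, applied to blow-ups, the supremum is strictly less than $\frac13$.

\end{document}
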